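\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fy}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\EQ}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}

\title[Dynamics up to and above the threshold for NLKG]{Dynamics up to and above the scattering threshold for Klein-Gordon equations with general nonlinearity}
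\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the scattering and blow-up dichotomy of Ibrahim, Masmoudi and Nakanishi in two directions, in all dimensions and without symmetry. First, the nonlinearity may range over the whole closed interval between the $L^2$ critical and $H^1$ critical powers, with lower order terms of either sign. The scattering half needs no sign or convexity condition. Second, under a convexity condition, we go beyond the threshold: slightly above it, every solution scatters, blows up, or is trapped by the ground states, and at the threshold a trapped solution converges exponentially to a single ground state. Neither uniqueness nor nondegeneracy of ground states is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem and overview}
This paper concerns real solutions of the nonlinear Klein-Gordon equation
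\EQ{\label{NLKG}\ddot u-\Delta u+u=f'(u),\qquad u:\R^{1+d}\to\R,\quad d\ge1,}
with $\vec u=(u,\dot u)$ in $\HH=H^1\times L^2$. The energy and the momentum
\[
E(u)=\int\frac{|\dot u|^2+|\na u|^2+|u|^2}2-f(u)\,dx,\qquad P(u)=\int\dot u\na u\,dx
\]
are conserved. A solution \emph{scatters} as $t\to\I$ if $\vec u-\vec v\to0$ in $\HH$ for some free solution $v$. The critical exponents are $2_\star=2+4/d$ and, for $d\ge3$, $2^\star=2d/(d-2)$.

Following Payne-Sattinger \cite{PS} and Kenig-Merle \cite{KM}, Ibrahim, Masmoudi and Nakanishi \cite{IMN} proved that below a variational threshold $m$ every solution scatters or blows up, according to the sign of a scaling derivative of the energy. Their $f$ is nonnegative, satisfies a strict convexity condition, and vanishes at $0$ to an order higher than $2_\star$. For $d\ge3$ it is either strictly $H^1$ subcritical or exactly the critical power; the sum of the critical power and lower powers was left open there. The pure $L^2$ critical power was settled later in \cite{KSV,IIO,CGM}.

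At energy $m$, the dichotomy was extended in \cite{IMN2} to critical cases without a ground state. Slightly above $m$, Nakanishi and Schlag \cite{NS1,NS2} classified the dynamics of the cubic equation in $\R^3$; see \cite{GK} for recent effective estimates. Even solutions on the line were treated by Krieger, Nakanishi and Schlag \cite{KNS}, and the pure $H^1$ critical power for $d=3,4,5$ by Roy \cite{Roy}. Each of these results above $m$ concerns a single power, and rests on the spectrum of the linearization at a ground state that is unique and nondegenerate up to symmetries. Such information is not available for a general $f$.

We prove the dichotomy for general nonlinearities which may be critical at both ends (Theorem \ref{main1}), and we classify the dynamics at and slightly above $m$ with no spectral hypothesis (Theorem \ref{main2}). The second theorem applies in particular to all the nonlinearities of polynomial growth in \cite{IMN}, including the $H^1$ critical power for $d\ge6$.

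The proof is an induction on energy in the sense of Bourgain \cite{Bo}. Profile decompositions enter only through known results for the two pure critical powers, to which we compare \eqref{NLKG} in the spirit of \cite{TVZ}. As in \cite{IMMN,IMN2}, let $R(t)$ be the radius of a ball containing almost all the energy. Cutting the solution off at a smaller radius lowers the energy, so the induction hypothesis controls $u$ for a time comparable to $R(t)$. A virial identity in a double cone, as in \cite{NS1,KNS}, forces $R(t)$ to grow linearly. A multiplier related to those of Nakanishi \cite{N2} then shows that the solution becomes outgoing, after which it is perturbative. This last step uses the Lorentz vector fields \cite{Kl} and recalls the method of Enss \cite{En}.

To pass the threshold, we show that the cut-off error in the virial identity is small compared with the distance from being static, $\|\dot u\|_{L^2}+\|\Delta u-u+f'(u)\|_{H^{-1}}$. Duyckaerts and Merle \cite{DM} obtained a similar gain by subtracting the ground state; we subtract an exact solution of an exterior elliptic problem. A variational argument then bounds that distance by the virial functional itself. These two estimates replace the modulation and ejection analysis.

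Several questions remain open. The energy window above $m$ is not explicit, and we do not determine the asymptotics of trapped solutions with $E>m$, nor the finer structure found in \cite{NS1,NS2,KNS,Roy} for their special cases. We do not treat the faster than polynomial growth allowed in \cite{IMN} for $d\le2$. Without convexity, we do not claim that our threshold is optimal.

\subsection{Main results}
\subsubsection{Nonlinear setting}
Throughout the paper, $f\in C^2(\R)$, $f(0)=f'(0)=0$, and for some $a,b\in\R$,
\EQ{\label{asm}
&\lim_{s\to0}|s|^{-4/d}f''(s)=(1+4/d)b,\\
&\begin{cases}\lim_{|s|\to\I}|s|^{-p}f''(s)=(1+p)a,\quad p=\frac4{d-2}&(d\ge3),\\
|f''(s)|\lec|s|^p\text{ for $|s|\ge1$ and some }p\ge8,\quad a=0&(d\le2).\end{cases}}
The limiting nonlinearities are $f_\star=b|s|^{2_\star}/2_\star$ and $f^\star=a|s|^{2^\star}/2^\star$. Let $Df(s)=sf'(s)$. For blow-up we use the monotonicity condition
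\EQ{\label{mono}(D-2)(D-q)f\ge0\quad\text{for some }q\ge2_\star.}
Above the threshold we use a strict version. With $f_1=f-f_\star$ if $b>0$ and $f_1=f$ otherwise, it reads
\EQ{\label{strict}&(D-2)(D-q_1)f_1\ge0\quad\text{for some }q_1>2_\star,\\
&\text{and, if $b>0$, }\ f_1(s)>0\text{ for }s\ne0.}
For $b=0$ this is the convexity condition of \cite{IMN}.

\subsubsection{Variational setting}
Put $G(\fy)=\|\na\fy\|_2^2$, $h=(D-2)f/2$, and
\begin{gather*}
J(\fy)=\tfrac12\|\fy\|_{H^1}^2-\int f(\fy),\\
K(\fy)=G(\fy)-d\int h(\fy),\qquad K_0(\fy)=\|\fy\|_{H^1}^2-\int Df(\fy).
\end{gather*}
In the notation of \cite{IMN}, $2K=K_{d,-2}$ and $K_0=K_{1,0}$. For $\fy^\la=e^{d\la/2}\fy(e^\la x)$ we have $\p_\la J(\fy^\la)=K(\fy^\la)$. Define
\[
J^*(\fy)=\sup_{\la\le0}J(\fy^\la),\qquad m=\inf\{J^*(\fy)\mid\fy\ne0,\ K(\fy)\le0\},
\]
where $\inf\emptyset=\I$. This is analogous to the virial threshold of \cite{KOPV}. The potential well is $\W=\{\fy\in H^1\mid J^*(\fy)<m\}$, and
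\begin{align*}
\K^+&=\{(\fy,\psi)\mid E(\fy,\psi)<m,\ \fy\in\W\},\\
\K^-&=\{(\fy,\psi)\mid E(\fy,\psi)<m,\ \fy\notin\W\}.
\end{align*}

\begin{thm}\label{main1}
Assume \eqref{asm}.
\begin{enumerate}
\item Let $A<m$. Every solution with data in $\K^+$ and $E(u)\le A$ is global, scatters in both time directions, and satisfies $\|u\|_{L^{2_\star}(\R^{1+d})}\le C(A)$.
\item Assume also \eqref{mono}. Then $m=\inf\{J(\fy)\mid\fy\ne0,\ K_0(\fy)=0\}$ and
\[
\K^+=\{E<m,\ K_0\ge0\}=\{E<m,\ K\ge0\}.
\]
Every solution with data in $\K^-$ blows up in finite time in both time directions.
\end{enumerate}
\end{thm}

Thus $m$ and $\K^\pm$ agree with those of \cite{IMN} when both settings apply. If $b>0$, let $m_\star=\|Q_\star\|_2^2/2$, where $Q_\star>0$ is the ground state of $-\Delta Q+Q=f_\star'(Q)$. If $a>0$, let $m^\star=G(W)/d$, where $W>0$ is a Sobolev extremizer solving $-\Delta W=aW^{1+p}$. Otherwise these numbers are $\I$. We will see that $0<m\le\min(m_\star,m^\star)$.

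A \emph{ground state} is any $Q\in H^1$ with $J'(Q)=0$ and $J(Q)=m$. Let $d_Q(\fy,\psi)$ be $\|\psi\|_2$ plus the infimum of $\|\fy-Q\|_{H^1}$ over all ground states. If $m=m^\star<\I$, the infimum is also taken over the quantities
\[
\|\fy\|_2+\big\|\na\big[\fy\pm\si^{1-d/2}W((x-x_0)/\si)\big]\big\|_2\qquad(\si>0,\ x_0\in\R^d).
\]

\begin{thm}\label{main2}
Assume \eqref{asm}, \eqref{strict} and $m<\I$. For every $\e>0$ there is $\de>0$ such that each solution with $E(u)<m+\de$, with maximal forward existence time $T_+$, has the following properties.
\begin{enumerate}
\item Either $T_+<\I$, or $u$ scatters as $t\to\I$, or $T_+=\I$ and $d_Q(\vec u(t))<\e$ for all large $t$.
\item Suppose that $d_Q(\vec u(t_0))\le\de$ and $d_Q(\vec u(t_1))\ge\e$ for some $t_0<t_1$. Then $d_Q(\vec u(t))>\de$ on $[t_1,T_+)$. Moreover, $u$ scatters as $t\to\I$ if $K(u(t_1))\ge0$, and $T_+<\I$ if $K(u(t_1))<0$.
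\item If $E(u)=m$, $T_+=\I$ and $u$ does not scatter as $t\to\I$, then $\|\vec u(t)-(Q,0)\|_\HH\lec e^{-ct}$ as $t\to\I$, for some ground state $Q$ and some $c>0$.
\end{enumerate}
\end{thm}

For example, let $f=\sum_j\la_j|u|^{\theta_j}$ be a finite sum with $\theta_j\ge2_\star$, and $\theta_j\le2^\star$ if $d\ge3$. Theorem \ref{main1}(1) holds for arbitrary real $\la_j$. If some term is focusing and every defocusing exponent is smaller than every focusing one, then both theorems hold in full, except that Theorem \ref{main2} excludes the pure $L^2$ critical power.

\subsection{Some notation}
We write $\|\cdot\|_r$ for the $L^r(\R^d)$ norm, $\|\cdot\|$ for the norm of $H^1$ or $\HH$, $\LR{\na}=\sqrt{1-\Delta}$, and $B(x,R)$ for a ball. A number $B$ is a bound for the energy norm. We put
\[
\DD(\fy,\psi)=\|\psi\|_2+\min(1,\|J'(\fy)\|_{H^{-1}}).
\]
Let $\rho=2^\star$ for $d\ge3$, and $\rho=p(d+2)/2$ for $d\le2$. We use the following inverse Sobolev inequality \cite{Li,Ge}. If $\fy_n$ is bounded in $H^1$ and $\|\fy_n\|_\rho\not\to0$, then along a subsequence
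\EQ{\label{inv}\si_n^{d/2-1}\fy_n(x_n+\si_nx)\rightharpoonup\phi\ne0\quad\text{in }H^1_{loc},\qquad\phi\in L^\rho,}
where either $\si_n\equiv1$, or $\si_n\to0$ and $d\ge3$. If $\|\fy_n\|_{2_\star}\not\to0$, one can take $\si_n\equiv1$.

\section{Variational characterizations}
By \eqref{asm}, $|f''(s)|\lec|s|^{4/d}+|s|^p$. Hence $J'$, $K$ and $K_0$ are Lipschitz on bounded subsets of $H^1$.

\subsection{The potential well}
\begin{lem}\label{well}
We have $0<m\le\min(m_\star,m^\star)$. The set $\W$ is open, contains $0$, and is relatively closed in $\{J<m\}$. For $\fy\in\W$ and $\theta=1-(J(\fy)/m)^{2/d}$,
\EQ{\label{coer}J^*(\fy)=J(\fy),\qquad K(\fy)\ge\theta G(\fy),\qquad2J(\fy)\ge\|\fy\|_2^2+\theta G(\fy).}
\end{lem}
\begin{proof}
The functionals $\fy\mapsto J(\fy^\la)$, $\la\le0$, are uniformly locally Lipschitz, so $J^*$ is continuous. Also $J(\fy^\la)\to\|\fy\|_2^2/2$ as $\la\to-\I$. By Gagliardo-Nirenberg, $K\ge G/2$ and $J\ge\|\fy\|^2/4$ on a ball $\|\fy\|\le\e$. If $\fy\ne0$ and $K(\fy)\le0$, then either $\|\fy\|_2\ge\e$, or the path $\fy^\la$, $\la\le0$, crosses the sphere of radius $\e$. Hence $m\ge\e^2/4$.

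If $0\ne\fy\in\W$, then $K(\fy^\la)>0$ for all $\la\le0$, so $J(\fy)=J^*(\fy)\ge\|\fy\|_2^2/2$. This gives the relative closedness. For $R\ge1$ we have $J(\fy(\cdot/R))\le R^dJ(\fy)$. So $\fy(\cdot/R)$ stays in $\W$ as long as $R^dJ(\fy)<m$, and then
\[
0\le K(\fy(\cdot/R))=R^{d-2}G(\fy)-R^d(G(\fy)-K(\fy)).
\]
This gives $K\ge\theta G$. Integrating $K(\fy^\la)\ge\theta e^{2\la}G(\fy)$ over $\la\le0$ completes \eqref{coer}.

If $b>0$ and $\fy=(1+\e)Q_\star$, then $K(\fy^\la)<0$ for $\la\ll-1$, while $J^*(\fy^\la)\to(1+\e)^2m_\star$ as $\la\to-\I$. So $m\le m_\star$. If $a>0$, take $\fy\in C_0^\I$ close to $2W$ in $\dot H^1$, and let $\fy_\si=\si^{1-d/2}\fy(x/\si)$. For every $\e>0$,
\EQ{\label{f-fstar}|f-f^\star|+|Df-Df^\star|\le\e|s|^{2^\star}+C_\e s^2.}
Hence as $\si\to0$ we have $K(\fy_\si)<0$ and $J^*(\fy_\si)\to\sup_{\la\le0}[G(\fy^\la)/2-\int f^\star(\fy^\la)]$, which is close to $m^\star$.
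\end{proof}

In particular $\K^\pm$ are invariant under the flow, and $E\sim\|\cdot\|^2$ on $\K^+\cap\{E\le A\}$ for each $A<m$.

\subsection{Spatial splitting}\label{ss:split}
Let $\|(\fy,\psi)\|\le B$, $\omega>0$ and $R>0$. Suppose that $R\ge R_\omega:=C(B)/\omega$, or that $d\ge3$. Then there is $r=r(B,\omega,R)>0$, equal to $R/4$ if $R\ge R_\omega$, with the following property. For every $x_0$ there are smooth functions $\chi',\chi''$ with values in $[0,1]$ and disjoint supports, such that $\chi'=1$ on $B(x_0,2r)$, $\chi''=1$ outside $B(x_0,R)$, $|\na\chi'|\lec1+1/r$, and
\[
\int_{\chi'+\chi''\ne1}\psi^2+|\na\fy|^2+(1+|\na\chi'|^2+|\na\chi''|^2)\fy^2+|\fy|^{p+2}\,dx\lec\omega.
\]
For $R\ge R_\omega$, apply the pigeonhole principle to annuli of unit width in $R/2<|x-x_0|<R$. Otherwise apply it to dyadic annuli, using Hardy's inequality. We call $\chi'(\fy,\psi)$ and $\chi''(\fy,\psi)$ the \emph{inner} and \emph{outer pieces}. The quantities $E$, $K$ and $J(\fy^\la)$ are additive over the two pieces up to $O(\omega)$, uniformly in $\la\le0$.

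\begin{lem}\label{split}
If $(\fy,\psi)\in\K^+$, $E(\fy,\psi)\le A<m$, and $\omega$ is small depending on $A$, then both pieces are in $\K^+$, and
\[
E(\chi'(\fy,\psi))\le E(\fy,\psi)-c(A)\|\chi''(\fy,\psi)\|^2+C\omega.
\]
\end{lem}
\begin{proof}
Since $\|\fy\|_2^2\le2A$, both $(\chi'\fy)^\la$ and $(\chi''\fy)^\la$ are in $\W$ for $\la\ll-1$. As long as both are in $\W$ and $\la\le0$, each has $J\ge0$, hence $J\le A+C\omega<m$ by additivity. By Lemma \ref{well} they remain in $\W$ up to $\la=0$. Now use \eqref{coer} and the additivity of $E$.
\end{proof}

\subsection{Independence of the scaling}
Assume \eqref{mono}. Then $h/|s|^q$ and $(D-q)f/s^2$ are nondecreasing in $|s|$ on each half line. The latter tends to $0$ at $s=0$, so $(D-q)f\ge0$. Hence $D(D-q)f\ge0$, and $Df/|s|^q$ is also nondecreasing in $|s|$. Put
\EQ{\label{H0}H_0:=J-\frac{K_0}q=\Big(\frac12-\frac1q\Big)\|\fy\|^2+\frac1q\int(D-q)f(\fy).}
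For $0<s\le1$ we have $H_0(s\fy)\le s^2H_0(\fy)$ and $\p_s[s^{-q}J(s\fy)]=-qs^{-q-1}H_0(s\fy)$. Integration gives
\EQ{\label{ray}J(s\fy)&\le\frac{qs^2-2s^q}{q-2}\max(J(\fy),H_0(\fy))\\&\le[1-c(1-s)^2]\max(J(\fy),H_0(\fy)).}

\begin{lem}\label{indep}
Under \eqref{mono}, $m$ and $\K^+$ have the descriptions in Theorem \ref{main1}(2). If $J(\fy)<m$ and $\fy\notin\W$, then $H_0(\fy)\ge m$.
\end{lem}
\begin{proof}
If $\fy\notin\W$, then $J(s\fy)\ge m$ for some $s\le1$, by Lemma \ref{well}. If also $J(\fy)<m$, then \eqref{ray} gives $H_0(\fy)\ge m$, and so $K_0(\fy)<0$. Conversely, let $\fy\ne0$ and $K_0(\fy)\le0$. Then $K_0(s\fy)\le(s^2-s^q)\|\fy\|^2$ for $s\ge1$, so $J(s\fy)$ decreases to $-\I$. Since $J\ge0$ on $\W$, Lemma \ref{well} gives $\fy\notin\W$. Thus in $\{J<m\}$ the well is $\{K_0\ge0\}$, and $K_0$ vanishes only at $0$. In particular $m\le\inf\{J\mid\fy\ne0,\ K_0=0\}$.

Next, $e^{-d(q-2)\la/2}K(\fy^\la)$ is nonincreasing in $\la$. So $K(\fy)\ge0$ implies $J^*(\fy)=J(\fy)$, which gives the description by $K$. If $\fy\ne0$ and $K(\fy)\le0$, it follows that $J(\fy^\la)\le J^*(\fy)$ for all $\la\in\R$. Now $K_0(\fy^\la)\to\|\fy\|_2^2$ as $\la\to-\I$, and $K_0(\fy^\la)\to-\I$ as $\la\to\I$ by \eqref{H0}. So $K_0(\fy^\la)=0$ for some $\la$, which proves the reverse inequality for $m$.
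\end{proof}

\subsection{Variational estimates near the threshold}
In the rest of this section we assume \eqref{strict} and $m<\I$. As above, $(D-q_1)f_1\ge0$. Condition \eqref{mono} holds with $q=q_1$ if $b\le0$, and with $q=2_\star$ if $b>0$. In the latter case $f>f_\star$ away from $0$, so $m\le\max_{s>0}J(sQ_\star)<m_\star$. Thus $m<m_\star$ in both cases.

\begin{lem}\label{near}
There are $\ka_0,g_0,B,c>0$, with $m+\ka_0<m_\star$, such that the following hold whenever $E(\fy,\psi)\le m+\de$ and $0\le\de\le\ka_0$.
\begin{enumerate}
\item If $K(\fy)\ge-\ka_0$, then $\|(\fy,\psi)\|\le B$. If in addition $G(\fy)\le g_0$, then $K(\fy)\ge cG(\fy)$.
\item Let $g>0$. If $G(\fy)\ge g$ or $K(\fy)<0$, then
\[
\DD(\fy,\psi)\le C_g(|K(\fy)|+\sqrt\de),\qquad J(\fy)\ge m-C_gK(\fy)^2.
\]
\item If $K(\fy)\le-\ka$, $0<\ka\le\ka_0$ and $\de\ll\ka^2$, then $H_0(\fy)\ge m+c\ka^2$.
\item If $K(\fy)\ge0$, both pieces of a splitting have norm at least $\eta$, and $\de+\omega\ll\eta^2$, then the inner piece is in $\K^+$ and has energy at most $m-c\eta^2$.
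\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu=d(q_1-2)/2>2$ and $\tilde G(\fy)=G(\fy)-2\int(f-f_1)(\fy)$. Then
\begin{gather}
H:=J-\frac K\mu=\Big(\frac12-\frac1\mu\Big)\tilde G+\frac12\|\fy\|_2^2+\int\frac{(D-q_1)f_1(\fy)}{q_1-2},\label{H}\\
K(\fy^\la)=e^{2\la}\tilde G(\fy)-e^{\mu\la}k(\la),\quad\text{with $k$ nondecreasing}.\label{Kla}
\end{gather}
If $b\le0$, then $\tilde G=G$. If $b>0$, then $J-K/2\ge\|\fy\|_2^2/2$, so $K\ge-\ka_0$ implies $\|\fy\|_2^2\le2m+3\ka_0<2m_\star$ for small $\ka_0$. Under this bound on the $L^2$ norm, $\tilde G\sim G$ by the sharp Gagliardo-Nirenberg inequality. In both cases $H\gec\|\fy\|^2$ when $K\ge-\ka_0$, which gives the first claim of (1). The second follows from Gagliardo-Nirenberg, because $(D-2)f_1\le\e|s|^{2_\star}+C_\e|s|^{p+2}$ and $dp/4>1$.

For (2), note that $J\ge-|K|$ always, so $\|\psi\|_2^2\lec1+|K|$. By this and (1), we may assume that $|K(\fy)|$ is small, $\fy$ is bounded and $\tilde G(\fy)\gec1$. By \eqref{Kla}, $K(\fy^\la)$ is at most $e^{2\la}\tilde G-e^{\mu\la}(\tilde G-K)$ for $\la\ge0$, and at least this quantity for $\la\le0$. The latter changes sign once, at some $\la=O(|K|)$. Hence
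\[
m\le\sup_\la J(\fy^\la)\le J(\fy)+CK(\fy)^2.
\]
The same holds for $\fy+\xi$ with $\xi$ small in $H^1$. Expanding, we get
\[
\tfrac12\|\psi\|_2^2-\LR{J'(\fy)|\xi}\le\de+CK(\fy)^2+C\|\xi\|^2.
\]
The choice $\xi=-s\LR{\na}^{-2}J'(\fy)$, with a small constant $s$, proves (2).

In (3) we may assume that $\fy$ is bounded, by \eqref{H0}. Then $K(s_1\fy)<0$ for $s_1=1-c'\ka$, so $J(s\fy)\ge m$ for some $s\le s_1$. By \eqref{ray}, $\max(J,H_0)(\fy)\ge m+c\ka^2>J(\fy)$.

For (4), consider any $\phi\ne0$ with $\tilde G(\phi)>0$ and $K(\phi)\le0$. By \eqref{Kla}, $H(\phi^\la)$ is nondecreasing, and $K(\phi^\la)$ vanishes at some $\la\le0$, where $J(\phi^\la)=J^*(\phi)$. Hence $H(\phi)\ge m$. Now $H(\fy)+\|\psi\|_2^2/2\le m+\de$. This functional is additive up to $O(\omega)$, and it is $\gec\eta^2$ on each piece, since cutting off does not increase the $L^2$ norm. So both pieces have $H<m$, and therefore $K\ge0$. The outer piece then has $E\ge H+\|\chi''\psi\|_2^2/2\gec\eta^2$, and the claim follows from the additivity of $E$ and Lemma \ref{indep}.
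\end{proof}

\subsection{Compactness near the threshold}
For small $\ka>0$, define
\[
\NN_\ka=\{(\fy,\psi)\mid E(\fy,\psi)\le m+\ka^2,\ G(\fy)\ge g_0,\ |K(\fy)|\le\ka\}.
\]
On this set $\int h(\fy)\gec1$, so $\|\fy\|_\rho\ge\e_0$ for some $\e_0>0$ independent of $\ka$.

\begin{lem}\label{compact}
Let $(\fy_n,\psi_n)\in\NN_{\ka_n}$ with $\ka_n\to0$. Then $\|\psi_n\|_2\lec\ka_n$, $J(\fy_n)\to m$ and $J'(\fy_n)\to0$ in $H^{-1}$. Along a subsequence, \eqref{inv} holds in one of the following ways:
\begin{enumerate}
\item $\si_n\equiv1$, $\phi$ is a ground state, and the convergence is strong in $H^1$;
\item $\si_n\to0$, $m=m^\star$, $\phi=\pm W$ up to scaling and translation, the convergence is strong in $\dot H^1$, and $\|\fy_n\|_2\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claims follow from Lemma \ref{near}(2). They give $H_0(\fy_n)\to m$. If $\si_n\equiv1$ in \eqref{inv}, then $J'(\phi)=0$, so $H_0(\phi)=J(\phi)\ge m$ by Lemma \ref{indep}. Fatou's lemma in \eqref{H0} gives equality and strong convergence. If $\si_n\to0$, then $-\Delta\phi=a|\phi|^p\phi$, so $a>0$ and $G(\phi)\ge dm^\star$. Fatou's lemma after rescaling gives
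\[
m\ge\Big(\frac12-\frac1q\Big)G(\phi)+\Big(\frac1q-\frac1{2^\star}\Big)a\|\phi\|_{2^\star}^{2^\star}=\frac{G(\phi)}d\ge m^\star\ge m.
\]
Equality throughout yields (2).
\end{proof}

Consequently, for each $\e>0$ we have $\NN_\ka\subset\{d_Q<\e\}$ for small $\ka$. Conversely, for fixed $\ka$, the conditions $E\le m+\ka^2$ and $d_Q\ll_\ka1$ imply membership in $\NN_\ka$. This follows from the Pohozaev identity $K(Q)=0$, \eqref{f-fstar} and Lemma \ref{near}(1).

\section{Blow-up}
We use the concavity argument of \cite{Le,PS}.

\begin{prop}\label{blow}
Assume \eqref{mono}. If $\inf_{t_0\le t<T_+}H_0(u(t))>E(u)$, then $T_+<\I$.
\end{prop}
\begin{proof}
The function $y=\|u\|_2^2$ satisfies
\[
\ddot y/2=\|\dot u\|_2^2-K_0(u)=(1+q/2)\|\dot u\|_2^2+q(H_0(u)-E(u)).
\]
If $T_+=\I$, then $y\to\I$, and $y\ddot y\ge(1+c)\dot y^2$ with $c=(q-2)/4>0$. Thus $y^{-c}$ is eventually positive and concave, and tends to $0$. This is impossible.
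\end{proof}

Together with Lemma \ref{indep} and time reversal, this proves Theorem \ref{main1}(2).

\section{Global space-time norm}
\subsection{Strichartz estimates and local theory}
Let $(r_1,r_2)=(\frac{2(d+1)}{d-1},\frac{2(d+1)}{d-2})$ for $d\ge3$, and $(r_1,r_2)=(2_\star,\rho)$ for $d\le2$. Then $p/r_2=1-2/r_1$ and $2_\star<\rho\le r_2$. On a time interval we define $S=L^{2_\star}_{t,x}\cap L^{r_2}_{t,x}$, with the sum of the norms, and
\[
ST=L^\I_tH^1\cap\bigcap_{r=2_\star,r_1}L^r_tB^{1/2}_{r,2},\qquad ST^*=\sum_{r=2_\star,r_1}L^{r'}_tB^{1/2}_{r',2}.
\]
Let $\Gamma F=\int_{-\I}^t\LR{\na}^{-1}\sin((t-s)\LR{\na})F(s)\,ds$. The Strichartz estimates \cite[Lemma 4.1]{IMN} give
\EQ{\label{Str}&\|u\|_{ST}+\|\dot u\|_{L^\I L^2}\lec\|\vec u(t_0)\|+\|\ddot u-\Delta u+u\|_{ST^*},\\
&\|\Gamma F\|_{L^{2_\star}\cap L^{r_1}}\lec\|F\|_{L^{2_\star'}+L^{r_1'}}.}
We have $ST\subset S$. H\"older's inequality and the description of Besov norms by differences give
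\EQ{\label{nonl}\|f'(u)\|_{ST^*}\lec(\|u\|_S^{4/d}+\|u\|_S^p)\|u\|_{ST},}
and the corresponding Lipschitz bound for $f'$ from $L^{2_\star}\cap L^{r_1}$ to $L^{2_\star'}+L^{r_1'}$.

By a solution we mean one with $\vec u\in C(I;\HH)$ and $u\in S$ on compact subintervals. Iteration in a ball of $ST$, with the Lebesgue metric, gives the usual local theory: existence, uniqueness, finite speed of propagation, and $\|u\|_{ST(\R)}\lec\|\vec u(0)\|$ for small data. A bound in $S$ implies a bound in $ST$. In particular, if $u\in S([0,T_+))$, then $T_+=\I$ and $u$ scatters.

Put $e=(\dot u^2+|\na u|^2+u^2)/2-f(u)$ and $L=e-\dot u^2$. Mollification in $x$ and \eqref{nonl} justify the local laws
\EQ{\label{laws}&\p_te=\na\cdot(\dot u\na u),\qquad\p_t(\dot u\p_ju)=\p_k(\p_ju\p_ku)-\p_jL,\\
&\p_t(u\dot u)=\na\cdot(u\na u)-2L+2h(u).}

Split $f'=F_S+F_L$ by a smooth cut-off in $s$, so that $|F_S'|\lec|s|^{4/d}$ and $|F_L'|\lec|s|^p$. Let $Z=B^{1-d/2}_{\I,\I}\supset L^\rho$ for $d\ge3$, and $Z=L^\rho$ for $d\le2$. There is a space-time norm $Y$, controlling $L^{r_2}_{t,x}$, such that for some $\theta>0$ and $\tilde p>1$,
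\EQ{\label{Y}\|u\|_Y\lec\|u\|_{ST}^{1-\theta}\|u\|_{L^\I Z}^\theta,\qquad\|F_L(u)\|_{ST^*}\lec(1+\|u\|_{ST})\|u\|_Y^{\tilde p}.}
For $d\le2$, take $Y=L^{r_2}_{t,x}$ and $\tilde p=p$, and use $B^{1/2}_{2_\star,2}\subset L^\rho$. For $d\ge3$, take $\tilde p=1+p$ and
\[
Y=L^{r_2}_{t,x}\cap L^{\alpha_1}_tB^{1/2}_{\beta_1,2}\cap L^{\alpha_2}_tL^{\beta_2}_x,
\]
where, for a small $\e>0$,
\[
\Big(\frac1{\alpha_1},\frac1{\beta_1}\Big)=\Big(\frac1{r_1}-p\e d,\frac1{r_1}+p\e\Big),\quad\Big(\frac1{\alpha_2},\frac1{\beta_2}\Big)=\Big(\frac1{r_2}+\e d,\frac1{r_2}-\e\Big).
\]
These exponents, taken from \cite[Section 5]{IMN}, have the $\dot H^1$ scaling and are strictly wave admissible. So the first bound in \eqref{Y} is the interpolation inequality \cite[Lemma 4.3(2)]{IMN}, and the second is H\"older's inequality.

\subsection{Finite propagation and Lorentz transforms}
Fix a small $\eta>0$. We say that $\vec u(t)$ is \emph{$R$-localized} (at $x_0$) if
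\[
\int_{|x-x_0|>R}\dot u^2+|\na u|^2+u^2\,dx\le\eta^2.
\]
Here $R>0$ if $d\ge3$, and $R\ge1$ if $d\le2$. In that case the exterior data extend to a pair of norm $\lec\eta$; for $R<1$ this uses the Sobolev inequality outside a ball. Hence if $\vec u(t_0)$ is $R$-localized at $x_0$, then
\EQ{\label{ext}&\text{on $|x-x_0|>R+|t-t_0|$, $u$ agrees with a global solution}\\&\text{whose energy norm and $ST(\R)$ norm are $\lec\eta$.}}

We also use the following \emph{patching}. Split $\vec u(t_0)$ as in Section \ref{ss:split}, and let $\tau\le r$. Suppose that for every $x_0$ the solution starting from the inner piece has norm at most $\Lambda$ in $S([t_0,t_0+\tau])$. Then, within the lifespan of $u$,
\EQ{\label{patch}\|u\|_{S([t_0,t_0+\tau])}\le C(1+\Lambda),}
where $C$ depends only on $B$ if $R\ge R_\omega$, and on $B,\omega,R$ otherwise. Indeed, let $x_0$ run over a lattice such that the balls $B(x_0,r)$ cover $\R^d$. The inner pieces have square summable norms. By the small data theory, each of their solutions has norm $\lec(1+\Lambda)\|\chi'\vec u(t_0)\|$, and it equals $u$ over $B(x_0,r)$. Since $2_\star,r_2>2$, we can sum.

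For $|\ell|<1$ and $\gamma=(1-|\ell|^2)^{-1/2}$, put $u_\ell(t,x)=u(\gamma(t+\ell\cdot x),\gamma(x^\parallel+\ell t)+x^\perp)$.

\begin{lem}\label{Lor}
If $u$ is a global solution, then so is $u_\ell$, the map $\ell\mapsto\vec u_\ell(0)$ is continuous into $\HH$, and $E(u_\ell)=\gamma(E(u)+\ell\cdot P(u))$. If $u$ is a solution on $[0,\I)$, extended by \eqref{ext}, then $u_\ell$ is a solution on some $[\tau,\I)$, with the same formula for its energy. In that case $u_\ell\in S([\tau,\I))$ implies $u\in S([0,\I))$.
\end{lem}
\begin{proof}
Consider the planes $\Sigma=\{t=\tau+\ell\cdot x\}$, with $(\tau,\ell)$ in a compact set, and with $\tau$ large in the second case. The region between $\Sigma$ and $\{t=0\}$ is covered by a bounded time slab and the exterior region \eqref{ext}. So there, and near $\Sigma$, $u$ solves the linear equation with a source $F\in ST^*(\R)$. By finite propagation, the Cauchy data of $u$ on $\Sigma$ are those of the free solution
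\[
v+\int_\R\frac{\sin((t-s)\LR{\na})}{\LR{\na}}\big[(1_{s<\tau+\ell\cdot x}-1_{s<0})F(s)\big]\,ds,
\]
where $v$ is the free solution with data $\vec u(0)$. Indicators of half spaces are uniformly bounded multipliers on $B^{1/2}_{r',2}$ for $1<r'<2$ \cite[2.8.7]{Tr}. By \eqref{Str} and density, this free solution has finite energy and depends continuously on $(\tau,\ell)$. The Lorentz group acts strongly continuously on finite energy free solutions, as one sees from their Fourier representation. This gives the continuity in $t$ and $\ell$. The formula for the energy follows from \eqref{laws}. The claims about $S$ follow from the covering above, since Lorentz transforms preserve volume.
\end{proof}

\subsection{The two critical limits}
We quote the following results. In (1) and (2), the uniform bound is the statement established by the induction on energy in the cited papers.

\begin{prop}\label{known}\leavevmode
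\begin{enumerate}
\item Let $f=f_\star$ and $\|\vec w(0)\|^2/2\le A<m_\star$. Then the solution $w$ is global, and $\|w\|_{L^{2_\star}(\R^{1+d})}\le C(A)$. See \cite{IIO} for $d=1$, \cite{KSV,Do} for $d=2$, and \cite{CGM} for $d\ge3$.
\item Let $d\ge3$, $f=f^\star$ and $E(w)\le A<m^\star$, with $K(w(0))\ge0$ if $a>0$. Then $w$ is global, and $\|w\|_{ST(\R)}\le C(A)$. See \cite[Sections 6--7]{IMN} with its errata for $a>0$, and \cite{N1} for $a<0$.
\item For $w$ as in (2) and $B>0$, there are $\e_1,C>0$ depending only on $A,B$ with the following property. If $\vec u(0)=\vec w(0)$, $\|\vec u\|\le B$ on $[0,\tau]$, and $\ddot u-\Delta u+u-(f^\star)'(u)$ has norm at most $\e_1$ in $ST^*([0,\tau])$, then $\|u\|_{ST([0,\tau])}\le C$. This is \cite[Lemma 4.5]{IMN}, whose proof does not use the sign of $a$.
\end{enumerate}
\end{prop}

\begin{lem}\label{local}
Solutions in $\K^+$ with $E\le A<m$ are global, and $\|u\|_{S([t,t+1])}\le C(A)$ for all $t$.
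\end{lem}
\begin{proof}
The energy norm is bounded by Lemma \ref{well}. For $d\le2$ the claim follows from the Sobolev inequality. Let $d\ge3$, and split the data with small $R$ and $\omega$. By Lemma \ref{split}, the inner piece is in $\K^+$, with energy at most $A+C\omega$. So the solution $u'$ starting from it is bounded in $\HH$. Also $\|u'(0)\|_2\lec R$. By \eqref{f-fstar}, the energy and the functional $K$ of $u'(0)$ change by $o(1)$ as $R\to0$ when $f$ is replaced with $f^\star$. The new $K$ is nonnegative: this follows from \eqref{coer} if $G$ is not small, and from the Sobolev inequality otherwise. Since $m\le m^\star$, Proposition \ref{known}(2) applies to these data.

For any $\e>0$, write $f'-(f^\star)'=F_1+F_2$ with $|F_1'|\le\e|s|^p$ and $|F_2'|\le C_\e|s|^{2/(d+2)}$. Since $\|F_2(\fy)\|_{B^{1/2}_{2_\star',2}}\lec C_\e\|\fy\|_2^{2/(d+2)}\|\fy\|_{H^{1/2}}$, we have
\[
\|F_1(u')+F_2(u')\|_{ST^*([0,\tau])}\lec\e\|u'\|_{ST([0,\tau])}^{1+p}+C_\e\tau^{1/2_\star'}.
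\]
Choose $\e$ small and then $\tau$ small. Proposition \ref{known}(3) and continuity in time bound $u'$ in $ST([0,\tau])$. Then \eqref{patch} bounds $u$ on $[0,\tau]$, with $\tau$ depending only on $A$, and we iterate.
\end{proof}

\begin{lem}\label{disp}
Let $B,\e>0$ and $A<m_\star$. There are $c_0,C>0$ with the following property. Suppose that $\|\vec u(0)\|\le B$, $E(u)\le A$, and the free solution $v$ with the same data satisfies $\|v(t)\|_\rho\le c_0$ for $t\ge0$. Then $T_+=\I$, $\|u\|_{S([0,\I))}\le C$, and $\|u(t)\|_\rho\le\e$ for $t\ge0$.
\end{lem}
\begin{proof}
Take a sequence $u_n,v_n$ with $c_0\to0$. Let $w_n$ solve the equation with nonlinearity $f_\star$ and the same data. Since $\int f(u_n(0))\to0$, Proposition \ref{known}(1) gives $\|w_n\|_{L^{2_\star}_{t,x}}\le C_0$ for large $n$. Let $I_n=[0,T_n]$ be any intervals with $\|u_n\|_{S(I_n)}\le C_0+1$, so that $u_n$ is bounded in $ST(I_n)$. By continuity in time, it suffices to prove
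\EQ{\label{goal}\limsup_n\|u_n\|_{S(I_n)}\le C_0,\qquad\|u_n\|_{L^\I(I_n;L^\rho)}\to0.}

First we show that $\|u_n\|_{L^\I(I_n;L^{2_\star})}\to0$. Otherwise, by \eqref{inv}, $u_n(t_n,x_n+\cdot)$ has a nonzero weak limit for some $t_n\in I_n$ and $x_n$. Let $U_n$ be $1_{I_n}u_n$ translated by $(t_n,x_n)$. Along a subsequence, $I_n-t_n$ converges to an interval $I$ and $U_n\to U\in S(\R)$ almost everywhere. By Duhamel's formula, $U=1_I\Gamma f'(U)$. The second estimate in \eqref{Str}, applied on successive intervals where $\|U\|_S$ is small, gives $U=0$. Now $\Gamma f'(U_n)$ is bounded in $H^1$, uniformly Lipschitz in $t$ with values in $L^2$, and tends to $0$ as a distribution. So it tends weakly to $0$ at $t=0$, which is a contradiction.

Next we claim that $\|u_n\|_{Y(I_n)}\to0$. For $d\le2$ this follows from the first step, interpolation and \eqref{Y}. Let $d\ge3$ and $F_n=1_{I_n}F_S(u_n)$, which is bounded in $L^{2_\star'}_tB^{1/2}_{2_\star',2}$. Let $P_M$, $M\ge1$, be the dyadic projections, and let $k_M$ be the kernel of $P_M\LR{\na}^{-1}\sin(t\LR{\na})$. The dispersive estimate of wave type gives
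\[
\|k_M(t)\|_{2_\star}\lec M^{d-1-d/2_\star}(1+M|t|)^{-(d-1)/(d+2)}.
\]
Hence $\|k_M\|_{L^{2_\star}_{t,x}}\lec M^{d-1-(d+1)/2_\star}$, and so
\[
M^{1-d/2}\|P_M\Gamma F_n\|_{L^\I_{t,x}}\lec M^{-1/(d+2)}.
\]
For fixed $M$ the left side tends to $0$, because all translates of $F_n$ tend weakly to $0$ by the first step. Thus $v_n+\Gamma F_n\to0$ in $L^\I Z$ on $I_n$. By \eqref{Y} and \eqref{Str},
\[
\|u_n\|_{Y([0,T])}\le o(1)+C\|u_n\|_{Y([0,T])}^{\tilde p}\qquad(T\le T_n),
\]
and the claim follows by continuity in $T$. In all dimensions we now have $u_n\to0$ in $L^\I Z$, hence in $L^\I L^\rho$ by the refined Sobolev inequality.

Finally, $|f'-f_\star'|\le\e'|s|^{1+4/d}+C_{\e'}|s|^{1+p}$ for every $\e'>0$, and $u_n\to0$ in $L^{r_2}_{t,x}$. So $f'(u_n)-f_\star'(u_n)\to0$ in $L^{2_\star'}+L^{r_1'}$. Divide $I_n$ into a bounded number of intervals on which $u_n$ and $w_n$ are small in $L^{2_\star}_{t,x}$. Then \eqref{Str} gives $u_n-w_n\to0$ in $L^{2_\star}_{t,x}$, which proves \eqref{goal}.
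\end{proof}

A free solution satisfies $G(v(t))\le G(v(0))+\|\na\dot v(0)\|_{H^{-1}}^2$. Hence there is $c_1>0$ such that Lemma \ref{disp} applies in both time directions from any time at which $\|\vec u\|\le B$ and the inequality
\EQ{\label{nondisp}G(u)+\|\na\dot u\|_{H^{-1}}^2\ge c_1}
fails.

\section{The localized virial estimate}
The constants in the next proposition are chosen in the order $B,c_1,g,C_1,\eta$.

\begin{prop}\label{virial}
Given $B,c_1>0$, the following holds for every sufficiently small $g\in(0,c_1/4)$, every $C_1>0$, and every sufficiently small $\eta$. Let $u$ be a solution on $[t_1,t_2]$ with $|P(u)|\le\eta^2$. Suppose that $\vec u(t_i)$ is $R_i$-localized and $c_1\le\|\vec u(t_i)\|^2\le B^2$ for $i=1,2$. Assume that one of the following holds throughout $[t_1,t_2]$:
\begin{itemize}
\item[$(+)$] $\|\vec u\|\le B$, $K(u)\ge0$, \eqref{nondisp} holds, and $\DD(\vec u)+|P(u)|/\eta\le C_1K(u)$ whenever $G(u)\ge g$;
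\item[$(-)$] $\DD(\vec u)+|P(u)|/\eta\le-C_1K(u)$.
\end{itemize}
Then, with a constant depending only on $B,c_1,g,C_1,\eta$,
\EQ{\label{vir}\int_{t_1}^{t_2}|K(u)|+\|\dot u\|_2\,dt\lec R_1\|\dot u(t_1)\|_2+R_2\|\dot u(t_2)\|_2.}
\end{prop}
\begin{proof}
By time reversal we may assume $R_1\ge R_2$. Let $x_1,x_2$ be the centers. Since $\|\vec u(t_2)\|\gg\eta$, \eqref{ext} implies $|x_1-x_2|\le2R_1+t_2-t_1$. So there is a path $\zeta(t)$ with $|\dot\zeta|\le1$, $\zeta(t_2)=x_2$ and $|\zeta(t_1)-x_1|\le2R_1$. Put
\[
\varrho(t)=\min(3R_1+2(t-t_1),\ R_2+2(t_2-t)).
\]
By \eqref{ext}, on $\Omega=\{|x-\zeta|>\varrho\}$ the pair $\vec u(t)$ agrees with a pair of norm $\lec\eta$. Let $\chi$ be a fixed smooth cut-off in $(x-\zeta)/\varrho$, equal to $1$ for $|x-\zeta|\le2\varrho$ and to $0$ for $|x-\zeta|\ge4\varrho$. By the Sobolev inequality, or because $\varrho\ge1$,
\EQ{\label{hardy}\|\chi u\|_2\lec\varrho\|u\|,\qquad\|u\na_{t,x}\chi\|_2\lec\eta,\qquad\|\chi\fy\|\lec\|\fy\|.}

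Define $V=\int\chi\dot u\,[(x-\zeta)\cdot\na u+\frac d2u]\,dx$. From \eqref{laws} and \eqref{hardy},
\[
\dot V=-K(u)-\dot\zeta\cdot P(u)+\mathcal E(u)+O(\eta\min(\eta,\|\dot u\|_2)).
\]
Here, with $\tilde\chi=1-\chi$ and $X=\tilde\chi\,(x-\zeta)$,
\begin{align*}
\mathcal E(\fy)={}&\int\p_kX_j\p_j\fy\p_k\fy-(\na\cdot X)\Big(\frac{|\na\fy|^2+\fy^2}2-f(\fy)\Big)dx\\
&+\frac d2\int\na\fy\cdot\na(\tilde\chi\fy)+\tilde\chi(\fy^2-Df(\fy))\,dx.
\end{align*}
To estimate $\mathcal E(u)$, we solve the static equation in $\Omega$. As $u$ is small there, the contraction principle gives $\xi\in H^1_0(\Omega)$ such that $\fy=u+\xi$ solves $-\Delta\fy+\fy=f'(\fy)$ in $\Omega$, and
\[
\|\xi\|\lec\|J'(u)\|_{H^{-1}(\Omega)}\lec\min(\eta,\DD(\vec u)).
\]
By elliptic regularity \cite{BK}, we may multiply this equation by $X\cdot\na\fy+\frac d2\tilde\chi\fy$, with a cut-off at infinity that is then removed. The result is $\mathcal E(\fy)=0$. Since $\na X$ is bounded, $|\mathcal E(u)|=|\mathcal E(u)-\mathcal E(\fy)|\lec\eta\|\xi\|$. Therefore
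\EQ{\label{Vdot}|\dot V+K(u)|\lec|P(u)|+\eta\min(\eta,\DD(\vec u)).}
Also $|V(t_i)|\lec R_i\|\dot u(t_i)\|_2$. In the case $(-)$ we get $\dot V\ge|K|/2$ for small $\eta$, and \eqref{vir} follows.

In the case $(+)$ we need a correction at times when $G$ is small. Let $\mathcal A=-\Delta\LR{\na}^{-2}$ and $\Theta=\LR{\mathcal A(\chi u)|\chi\dot u}$. Then $|\Theta(t_i)|\lec R_i\|\dot u(t_i)\|_2$, and \eqref{hardy} gives
\[
\dot\Theta=\|\na(\chi\dot u)\|_{H^{-1}}^2-\LR{J'(u)|\chi\mathcal A(\chi u)}+O(\min(\eta,\|\dot u\|_2)).
\]
Moreover $\|\chi\mathcal A(\chi u)\|\lec\|\na(\chi u)\|_2\lec\sqrt{G(u)}+\eta$. Hence $\dot\Theta\ge-C\DD(\vec u)$ at all times. When $G(u)<g$, \eqref{nondisp} gives
\[
\dot\Theta\ge c_1-g-C(\sqrt g+\eta)\ge c_1/2.
\]
Together with \eqref{Vdot}, this shows that $\eta\dot\Theta-\dot V\ge K/2$ when $G(u)\ge g$, and that $\eta\dot\Theta-\dot V\ge K+\eta c_1/4$ when $G(u)<g$. Integration gives \eqref{vir}.
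\end{proof}

Note that in the case $(+)$, the integrand of \eqref{vir} is at least $\sqrt{c_1/2}$ when $G(u)<g$.

\section{Scattering below the threshold}
\subsection{Outgoing solutions}
\begin{lem}\label{out}
Given $B,c_0>0$, the following holds for small $\eta$. Let $u$ be a solution on $[0,\I)$ with $\|\vec u\|\le B$. Suppose that $\vec u(0)$ is $R$-localized with $R\ge1$, and that $\|u\|_{S([T,2T])}\le\Lambda$ for all $T\ge R$. Then there is $t_*\le C(B,\eta,\Lambda)R$ such that the free solution with data $\vec u(t_*)$ at time $t_*$ has $L^\rho$ norm at most $c_0$ for all $t\ge t_*$.
\end{lem}
\begin{proof}
Let the center be $0$, and let $t\ge R$. By \eqref{ext}, the energy in $|x|>2t$ is $O(\eta^2)$. Let $\chi$ be a smooth cut-off equal to $1$ on $B(0,2)$ and supported in $B(0,4)$. Put
\[
\beta=\chi(x/t)\frac xt,\qquad w=\na u+\beta\dot u,\qquad z=\na\dot u+\beta(\Delta-1)u.
\]
By interpolation, $\nu(t):=\|h(u)\|_1+\|f'(u)\|_{H^{-1}}\lec\|u(t)\|_\rho^\theta$ for some $\theta\in(0,1]$. Since $S\subset L^\rho_{t,x}$, we have $\int_T^{2T}\nu\,dt/t\lec(\Lambda^\rho/T)^{\theta/\rho}$, and so $\int_R^\I\nu\,dt/t\le C(\Lambda)$.

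From \eqref{laws} and $e=L+\dot u^2$,
\[
t\frac d{dt}\int\Big(\beta\cdot\dot u\na u+\frac{|\beta|^2}2e\Big)dx=-\|w\|_2^2+\int(d-|\beta|^2)L\,dx+O(\eta^2).
\]
Add $(2t)^{-1}\int(d-|\beta|^2)u\dot u\,dx$ to the integral on the left, and use the last law in \eqref{laws}. We obtain a bounded function $\Psi$ with
\[
t\dot\Psi=-\|w\|_2^2+O(\eta^2+1/t+\nu).
\]
The equation also gives $\dot w=z+O(\nu+1/t)$ in $H^{-1}$, and $\dot z=(\Delta-1)w+O(\nu+1/t)$ in $H^{-2}$. So the bounded function $\Xi=\LR{w|\LR{\na}^{-2}z}$ satisfies
\[
\dot\Xi=\|z\|_{H^{-1}}^2-\|w\|_2^2+O(\nu+1/t).
\]
Combining these identities,
\[
\int_{R/\eta}^T(\|w\|_2^2+\|z\|_{H^{-1}}^2)\frac{dt}t\le C(\Lambda)+C\eta^2\log\frac{T\eta}R.
\]
Hence $\|w\|_2+\|z\|_{H^{-1}}\lec\eta$ at some time $t_*\in[R/\eta,\,C(B,\eta,\Lambda)R]$.

Let $v$ be the free solution with data $\chi(x/t_*)\vec u(t_*)$ at time $t_*$. It differs from the free solution in the statement by $O(\eta)$ in $\HH$, and it is supported in $|x|\le4t$ for $t\ge t_*$. The function $t\na v+x\dot v$ is also a free solution, and its data at $t_*$ are $O(\eta t_*)$ in $L^2\times H^{-1}$. That norm is conserved, so for all $t\ge t_*\ge1/\eta$,
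\EQ{\label{outg}\Big\|\na v+\frac xt\dot v\Big\|_2+\Big\|\na\dot v+\frac xt(\Delta-1)v\Big\|_{H^{-1}}\lec\eta.}

It remains to see that \eqref{outg} forces $\|v(t)\|_\rho\to0$ uniformly as $\eta\to0$. Otherwise, apply \eqref{inv} to a sequence $v_n(t_n)$ with $\eta_n\to0$. By the support property we may assume $x_n/t_n\to\ell$. If $d\ge2$, the first term in \eqref{outg} shows that the limit $\phi\in L^\rho$ is constant in a direction orthogonal to $\ell$, so $\phi=0$. If $d=1$, let $\phi_1$ be the weak limit of $\dot v_n(t_n,x_n+\cdot)$. Then $\phi'+\ell\phi_1=0$ and $\phi_1'+\ell(\phi''-\phi)=0$. So $(1-\ell^2)\phi''+\ell^2\phi=0$, and again $\phi=0$ because $\phi\in L^2$. This contradicts \eqref{inv}.
\end{proof}

\subsection{Induction on the energy}
\begin{proof}[Proof of Theorem \ref{main1}(1)]
Let $\mathcal S(A)$ be the supremum of $\|u\|_{S(\R)}$ over the solutions in $\K^+$ with $E\le A$. They are global by Lemma \ref{local}, and $\mathcal S(A)<\I$ for small $A$. Fix $A_0<m$. We will find $\tau>0$ such that $\mathcal S(A-\tau)<\I$ implies $\mathcal S(A)<\I$ for all $A\le A_0$. This proves the theorem.

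Lemma \ref{well} gives a bound $B$, and $K\ge\theta G$ with $\theta=\theta(A_0)>0$. Since $A_0<m_\star$, Lemma \ref{disp} gives $c_0$ and $c_1$. Choose $g$ as in Proposition \ref{virial}, and $C_1$ such that $\DD+1\le C_1\theta g$ on the ball of radius $B$. Then choose $\eta$ small for Proposition \ref{virial} and Lemma \ref{out}, and $\omega\ll\eta^2$, $\tau\ll\eta^4$.

Let $u$ be in $\K^+$ with $E(u)\le A$. If \eqref{nondisp} fails at some time, Lemma \ref{disp} bounds $u$. If $|P(u)|>\eta^2$, take $\ell=-sP/|P|$ with $0\le s\le c\eta^2$. Then $E(u_\ell)\le E(u)-s\eta^2/2$. By Lemmas \ref{Lor} and \ref{well}, $u_\ell$ stays in $\K^+$, so $\|u\|_{S(\R)}=\|u_\ell\|_{S(\R)}\le\mathcal S(A-\tau)$ for $s=c\eta^2$.

In the remaining case, $(+)$ holds for all times, and the integrand in \eqref{vir} is $\gec1$. Let $R(t)$ be the infimum of those $R\ge1$ for which $\vec u(t)$ is $R$-localized. Then $|t-t'|\lec R(t)+R(t')$. Translate time so that $R(0)\le2\inf R$. It follows that
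\EQ{\label{grow}R(t)\gec R(0)+|t|.}
If $R(t)\ge2R_\omega$, split $\vec u(t)$ with $R=R(t)/2$. Every outer piece has norm at least $\eta$. By Lemma \ref{split}, every inner piece is in $\K^+$ with energy at most $A-\tau$. So \eqref{patch} gives
\[
\|u\|_{S([t,t+R(t)/8])}\lec1+\mathcal S(A-\tau).
\]
If $R(t)<2R_\omega$, the same bound follows from Lemma \ref{local}. By \eqref{grow}, the norm of $u$ in $S([0,2R(0)])$, and in $S([T,2T])$ for each $T\ge R(0)$, is at most $\Lambda=C(1+\mathcal S(A-\tau))$.

Lemma \ref{out} now gives $t_*\le C(\Lambda)R(0)$ such that Lemma \ref{disp} bounds $u$ on $[t_*,\I)$. The interval $[2R(0),t_*]$ is covered by a number of dyadic intervals that depends only on $\Lambda$ and $A_0$. Negative times are treated in the same way, so $\mathcal S(A)<\I$.
\end{proof}

\section{Dynamics at and above the threshold}
Assume \eqref{strict} and $m<\I$, and take $\ka_0,g_0,B$ from Lemma \ref{near}. Apply Lemma \ref{disp} with $A=m+\ka_0$ and $\e<\e_0$, where $\e_0$ is the lower bound for $\|\fy\|_\rho$ on $\NN_\ka$. This gives $c_0$ and $c_1\le g_0$. Choose $g$ as in Proposition \ref{virial}, let $C_1=2C_g+1$ with $C_g$ from Lemma \ref{near}(2), and then fix $\eta$ and $\omega\ll\eta^2$. The parameter $\ka$ is small compared with all of these. We consider solutions with
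\EQ{\label{class}E(u)\le m+\ka^2,\qquad|P(u)|\le\eta\ka.}

By Lemma \ref{near}(1), on any time interval where $\vec u\notin\NN_\ka$, the solution stays on one of two sides. On the \emph{negative side}, $K<-\ka$. On the \emph{positive side}, $K\ge0$, $\|\vec u\|\le B$, and $K>\ka$ whenever $G\ge g$. If $u$ ever visits $\NN_\ka$, or if it does not scatter, then \eqref{nondisp} holds on the positive side, by Lemma \ref{disp}. For such $u$, Lemma \ref{near}(2) gives $(+)$ or $(-)$ on the closure of the interval, with $C_1$ independent of $\ka$.

\subsection{The positive side}
\begin{lem}\label{pos}
Let $u$ satisfy \eqref{class} and stay on the positive side on $[t_0,T_+)$. If $T_+=\I$, then $u$ scatters. If $T_+<\I$, then $d\ge3$, and for every $R>0$, $\vec u(t)$ is $R$-localized for all $t$ close to $T_+$.
\end{lem}
\begin{proof}
Suppose that $\vec u(t)$ is not $R$-localized, where $R\ge R_\omega$ or $d\ge3$, and split it. Every outer piece has norm at least $\eta$. So every inner piece either has norm less than $\eta$, or lies in $\K^+$ with energy at most $m-c\eta^2$, by Lemma \ref{near}(4). The bound $\mathcal S(m-c\eta^2)<\I$ and \eqref{patch} then control $u$ in $S([t,t+r])$ within its lifespan, where $r$ and the bound do not depend on $t$. This proves the claim for $T_+<\I$; for $d\le2$, bounded solutions are global.

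Let $T_+=\I$, and suppose that $u$ does not scatter. Then \eqref{vir} gives $\ka(t-t_0)\lec R(t_0)+R(t)$, so $R(t)\gec\ka t$ for large $t$. Since $r=R/4$ and the above bound is uniform for $R\ge R_\omega$, the norms $\|u\|_{S([T,2T])}$ are bounded for large $T$. Lemmas \ref{out} and \ref{disp} show that $u$ scatters.
\end{proof}

\subsection{One-pass lemma}
We will use the expansion, valid for bounded $\fy$ and small $\xi$ in $H^1$,
\EQ{\label{expand}J(\fy+\xi)\ge J(\fy)+\LR{J'(\fy)|\xi}+\tfrac14\|\xi\|^2-C\int(|\fy|^{4/d}+|\fy|^p)\xi^2\,dx.}

\begin{lem}\label{onepass}
For every small $\ka'>0$, the following holds if $\ka$ is small enough. Let $u$ satisfy \eqref{class}, $\vec u(t_1)\in\NN_\ka$ and $t_2>t_1$. Suppose that either $\vec u(t_2)\in\NN_\ka$, or $t_2=T_+<\I$ and $u$ is on the positive side near $T_+$. Then $\vec u(t)\in\NN_{\ka'}$ for $t_1\le t<t_2$.
\end{lem}
\begin{proof}
Suppose not, and take counterexamples with $\ka=\ka_n\to0$; we suppress the index $n$. Shrinking the interval, we may assume that $\vec u\notin\NN_\ka$ on $(t_1,t_2)$. Apply Lemma \ref{compact} at $t_1$, and also at $t_2$ in the first case. We obtain scales $\si_i$ and a constant $R$ such that $\vec u(t_i)$ is $R\si_i$-localized for large $n$. In the first case we may assume $\si_1\ge\si_2$, by time reversal. In the second case we let the right endpoint in \eqref{vir} tend to $T_+$, with a radius tending to $0$, as allowed by Lemma \ref{pos}. In both cases \eqref{vir} yields
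\EQ{\label{slow}\sup_{t_1\le t<t_2}\|u(t)-u(t_1)\|_2\le\int_{t_1}^{t_2}\|\dot u\|_2\,dt\lec\ka\si_1.}

Suppose that $\xi=u(t)-u(t_1)$ has $H^1$ norm equal to a fixed small $\e'>0$ at some time in this interval. By \eqref{slow}, $\xi\to0$ in $L^{2_\star}$. Moreover, the rescaling \eqref{inv} of $\xi$ tends to $0$ in $L^2$, hence weakly in $L^{p+2}$, while the same rescaling of $u(t_1)$ converges strongly in $L^{p+2}$. So the last integral in \eqref{expand}, with $\fy=u(t_1)$, tends to $0$. Since $J(u(t_1))\to m$ and $J'(u(t_1))\to0$, we obtain
\[
m+\ka^2\ge J(u(t))\ge m+(\e')^2/4-o(1),
\]
which is impossible. Thus $u(t)-u(t_1)\to0$ in $H^1$, uniformly on $[t_1,t_2)$. Then $K(u(t))\to0$ and $G(u(t))\ge g_0-o(1)$ uniformly, so $\vec u(t)\in\NN_{\ka'}$ by Lemma \ref{near}(1). This is a contradiction.
\end{proof}

\subsection{Classification}
\begin{proof}[Proof of Theorem \ref{main2}]
Given $\e$, choose $\ka'$ with $\NN_{\ka'}\subset\{d_Q<\e\}$. Take $\ka$ from Lemma \ref{onepass}, and then $\de\ll\eta^2\ka^2$. If $E(u)<m+\de$ and $u$ stays on the negative side up to $T_+$, then $T_+<\I$, by Lemma \ref{near}(3) and Proposition \ref{blow}.

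(1) Suppose that $T_+=\I$ and $u$ does not scatter. If $E(u_\ell)<m$ for some $\ell$, then $u_\ell$ is in $\K^+$ by Theorem \ref{main1}(2), so it has finite $S$ norm. Then $u$ would scatter, by Lemma \ref{Lor}. Hence $E(u_\ell)\ge m$ for all $\ell$, which gives
\EQ{\label{mass}E(u)\ge m,\qquad|P(u)|^2\le E(u)^2-m^2\lec\de.}
So \eqref{class} holds. By the preceding paragraph and Lemma \ref{pos}, $u$ cannot stay on either side for all large times. It therefore visits $\NN_\ka$ at arbitrarily late times, and by Lemma \ref{onepass} it eventually stays in $\NN_{\ka'}$.

(2) For small $\de$, the condition $d_Q(\vec u(t))\le\de$ implies $\vec u(t)\in\NN_\ka$ and $|P(u)|\lec\de$. So \eqref{class} holds. Since $\vec u(t_1)\notin\NN_{\ka'}$, Lemma \ref{onepass} shows that $u$ does not meet $\NN_\ka$ on $[t_1,T_+)$. It thus stays on the side given by the sign of $K(u(t_1))$. On the negative side $T_+<\I$. On the positive side, the second case of Lemma \ref{onepass} excludes $T_+<\I$, and $u$ scatters by Lemma \ref{pos}.

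(3) Here $P(u)=0$ by \eqref{mass}. The proof of (1) applies with every $\ka'$, so $K(u(t))\to0$, and $G(u(t))\ge g_0$ for large $t$. Lemma \ref{near}(2) with $\de=0$ gives $\DD(\vec u)\le C_g|K(u)|$. If $K$ vanishes at some large time, then $u$ is a static ground state. Otherwise $K$ has a fixed sign for large $t$, and $(+)$ or $(-)$ holds. By Lemma \ref{compact}, $\vec u(t)$ is $R$-localized with a fixed $R$ for all large $t$. Letting $t_2\to\I$ in \eqref{vir}, we find
\[
\int_t^\I|K(u)|\,ds\lec\|\dot u(t)\|_2\lec|K(u(t))|.
\]
Hence the left side decays exponentially. So does $\int_t^\I\|\dot u\|_2\,ds$, and $u(t)$ converges exponentially in $L^2$ to some $Q$.

Apply Lemma \ref{compact} along any sequence $t_n\to\I$. In the second case of that lemma we would have $Q=0$. Then \eqref{vir} on $[t_n,t_k]$, with $k\to\I$, would give
\[
\|u(t_n)\|_2\lec\si_n\|\dot u(t_n)\|_2=o(\si_n),
\]
contradicting the nonzero limit in \eqref{inv}. So the first case occurs, and the centers are bounded because $u(t)$ converges in $L^2$. It follows that $Q$ is a ground state and that $\xi=u(t)-Q\to0$ in $H^1$. Finally, \eqref{expand} and $E(u)=J(Q)$ give
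\[
\tfrac12\|\dot u\|_2^2+\tfrac14\|\xi\|^2\le C\int(|Q|^{4/d}+|Q|^p)\xi^2\,dx\le\tfrac18\|\xi\|^2+C_Q\|\xi\|_2^2,
\]
where the last step follows by truncating the large values of $Q$. This upgrades the exponential convergence from $L^2$ to $\HH$.
\end{proof}

\end{document}
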